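\documentclass[DIV12,11pt]{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tsum}{\operatorname{sum}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}

\title{Short Proofs for the Abilities of\\ Spectral Graph Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boppana's algorithm bounds the bisection width of a graph by an optimized
eigenvalue. When the bound is tight, it reads a certified minimum bisection
off the eigenvectors. Schuster and Li\'skiewicz settled two questions of Feige
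and Kilian about this method: its success survives a monotone adversary, and
on every graph its bound equals the value of the Feige--Kilian semidefinite
programs. We give short, self-contained proofs of both statements. The first
holds because a top eigenvector stays on top when we subtract a positive
semidefinite matrix that annihilates it. The second is a cycle of three
inequalities, closed by one separating hyperplane. We also show that, for a
suitable choice of the maximizer, the adversary cannot enlarge the eigenspace
that the algorithm has to search.
\end{abstract}

\section{Introduction}

A bisection of a graph $G$ on an even number $n$ of vertices splits the
vertices into two halves. The least number of edges that a bisection can cut is
the bisection width $\bw(G)$. Computing it is NP-hard \cite{GJS}, so one looks
for algorithms that are allowed to fail, but that usually return a bisection
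together with a proof of its optimality.

Such algorithms are commonly tested on the \emph{planted bisection model}
$\cG_n(p,q)$, where $0<q\le p<1$. A hidden bisection is drawn at random, and
pairs of vertices become edges independently, with probability $p$ inside a half
and $q$ between the halves. A harder test, which goes back to Blum and
Spencer \cite{BS}, lets a \emph{monotone adversary} edit the sample. The
adversary fixes an optimum bisection, inserts any edges inside its halves, and
deletes any edges between them. For a graph model $\cG_n$, the resulting model
is denoted by $\cA(\cG_n)$. The case $\cA(\cG_n(p,q))$ is the
\emph{semirandom model} of Feige and Kilian \cite{FK}.

Boppana \cite{Bop} introduced a spectral lower bound $h(G)\le\bw(G)$. He showed
that it is tight on $\cG_n(p,q)$ with high probability (w.h.p.) if
\begin{equation}\label{eq:gap}
  p-q\ \ge\ c\sqrt{p\ln n/n}
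\end{equation}
for a large enough constant $c$. Feige and Kilian handled the semirandom model
by a semidefinite program (SDP) with primal value $h_p(G)$ and dual value
$h_d(G)$. They asked whether Boppana's algorithm withstands the adversary as
well, and whether his bound always agrees with theirs. The main result of
Schuster and Li\'skiewicz \cite{SL} answers both questions:
\begin{itemize}
\item[(A)] If $h(G)=\bw(G)$, then this equality survives every monotone
adversary. Hence success of the algorithm on any model $\cG_n$ carries over to
$\cA(\cG_n)$ \cite[Thms.~4.1 and 4.2]{SL}.
\item[(B)] Every graph satisfies $h(G)=h_p(G)=h_d(G)$ \cite[Cor.~6.4]{SL}.
\end{itemize}

\paragraph*{Our Results.}
We prove (A) and (B) in full, using only the spectral theorem and the
separation of a point from a closed convex cone.

The proof of (A) in \cite{SL} normalizes a maximizer and recomputes Boppana's
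objective after a single edit, once for insertions and once for deletions. We
follow the eigenvector instead of the objective. Tightness means exactly that
a bisection vector is a top eigenvector of a matrix that agrees with the
adjacency matrix off the diagonal. All edits together amount to subtracting one
positive semidefinite matrix that annihilates this vector.

The proof of (B) in \cite{SL} writes $h$ as a new SDP, computes its dual, applies
the strong duality theorem, and translates solutions to and from the program of
Feige and Kilian. We prove $h_d\le h\le h_p\le h_d$ directly. No auxiliary
program is needed, and the only step with any content is one separation.

Two supplements, not needed for (A) or (B), complete the analysis of the
algorithm. Its rounding step is exponential in the multiplicity of the top
eigenvalue, and we show how to choose the maximizer so that the adversary cannot
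raise this multiplicity. We also derive tightness and multiplicity one on
$\cG_n(p,q)$, for $c=6$, from the matrix Chernoff inequality. The result for the
semirandom model therefore does not rest on Boppana's probabilistic analysis.

\paragraph*{Related Works.}
The closest work is \cite{SL}. The change of the diagonal in our proof of (A) is
the one used there, and Lemma~\ref{lem:top} is a two-sided form of
\cite[Lemma~2.3]{SL}. That the maximizers lie on a line is
\cite[Lemma~8.1]{SL}, where it is also credited to Blumofe. Our contribution is
the shorter route through these ideas, and we prove everything we use from them.

The SDP is robust because its feasible matrices have entries in $[-1,1]$; see
\cite{FK} and \cite[Remark~2]{HWX}. That argument reaches Boppana's bound only
through (B), and it says nothing about the dimension of the eigenspace.
Alizadeh \cite{Ali} expressed Boppana's bound as an SDP. Poljak and Rendl
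\cite{PR} proved that eigenvalue and semidefinite relaxations of bisection
coincide, so $h=h_p$ goes back in substance to them. Our separation step is the
standard argument behind conic duality, applied to this one cone.

The matrix that we use for the planted model is, up to sign, the block model
Laplacian of Abbe, Bandeira and Hall \cite{ABH}, who estimated it by the matrix
Bernstein inequality. Ling and Strohmer \cite{LS} applied the matrix Chernoff
inequality to Laplacians in the same model. Bhaskara et al.\ \cite{BJK} study
the robustness of spectral bisection without an optimized diagonal.

\medskip
Section~\ref{sec:alg} describes the algorithm and characterizes its success, and
Section~\ref{sec:central} deals with the choice of the maximizer. We prove (A) in
Section~\ref{sec:adv} and (B) in Section~\ref{sec:sdp}. After a short
discussion, Section~\ref{sec:proofs} supplies a routine compactness argument and
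the estimate for the planted model.

\section{Boppana's Bound and Algorithm}\label{sec:alg}

Let $G=(V,E)$ have vertex set $\{1,\dots,n\}$ and adjacency matrix $A$. We assume
that $n\ge4$ is even, the case $n=2$ being trivial. Let $\one$ be the all-ones
vector, $J=\one\one^T$, and $S=\one^\perp$. A \emph{bisection vector} is a vector
$y\in S\cap\{\pm1\}^n$, and $\cw_G(y)$ is the number of edges that it cuts. We
write $\tsum(B)$ for the sum of all entries of a matrix $B$.

A \emph{completion} of $G$ is a matrix $B=A+\diag(d)$ with $d\in\R^n$. Put
\[
  \lambda(B)=\max_{x\in S,\ \|x\|=1}x^TBx,
  \qquad
  W(B)=\{x\in S: x^TBx=\lambda(B)\|x\|^2\}.
\]
These are the top eigenvalue and the top eigenspace of $PB$ acting on $S$, where
$P=I-J/n$ is the projection onto $S$. Boppana's bound is
\[
  h(G)=\max_B g(B),\qquad g(B)=\frac{\tsum(B)-n\lambda(B)}{4},
\]
where $B$ ranges over the completions of $G$. The maximum is attained
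(Section~\ref{sec:proofs}), and we call a maximizer \emph{optimal}. Adding a
multiple of $I$ to $B$ changes neither $g(B)$ nor $W(B)$.

We state the algorithm in the form of \cite{SL}, which allows a multiple top
eigenvalue. As in the statements of \cite{SL}, the convex optimization and the
eigenvector computation are regarded as exact.

\begin{algorithm}[h]
\caption{Boppana's algorithm, with the rounding of \cite{SL}}\label{alg}
Compute an optimal completion $B$ and the space $W(B)$, and let $k=\dim W(B)$\;
Choose $k$ coordinates that determine the vectors of $W(B)$. Try all $2^k$ sign
patterns on them, and output each resulting bisection vector $y$ with
$\cw_G(y)=h(G)$\;
If there was no output, report ``fail''\;
\end{algorithm}

\begin{lemma}\label{lem:top}
For every completion $B$ and every bisection vector $y$ we have
$g(B)\le\cw_G(y)$, with equality if and only if $y\in W(B)$.
\end{lemma}

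\begin{proof}
We have $\tsum(B)-y^TBy=\sum_{i,j}B_{ij}(1-y_iy_j)=4\cw_G(y)$. Therefore
$4(\cw_G(y)-g(B))=\lambda(B)\|y\|^2-y^TBy$.
\end{proof}

In particular $h(G)\le\bw(G)$, and we obtain two facts.
\begin{itemize}
\item[(i)] If $W(B)$ contains a bisection vector $y$, then $B$ is optimal and
$h(G)=\bw(G)=\cw_G(y)$.
\item[(ii)] If $h(G)=\bw(G)$, then for every optimal $B$ the bisection vectors in
$W(B)$ are exactly the optimum ones.
\end{itemize}
So Algorithm~\ref{alg} succeeds if and only if $h(G)=\bw(G)$, and then it lists
all optimum bisections. If in addition $k=1$, then $W(B)=\R y$ for an optimum
$y$. Boppana's original rounding, which splits an eigenvector at its median,
then gives the same answer. This is the typical situation in the planted model.

\begin{theorem}\label{thm:planted}
Let $G$ be drawn from $\cG_n(p,q)$, with hidden bisection vector $y$. With
probability at least $1-2n\exp(-n(p-q)^2/(32p))$, some completion $B$ of $G$ has
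$W(B)=\R y$.
\end{theorem}

The proof is in Section~\ref{sec:proofs}.

\section{Choosing Among Non-Unique Maximizers}\label{sec:central}

The success of Algorithm~\ref{alg} does not depend on which optimal completion it
picks, but its running time does. For example, let $G$ consist of two disjoint
cliques of size $n/2$, with Laplacian $L$ and optimum bisection vector $y$. The
completion $-L+\alpha\diag(y)$ is optimal whenever $|\alpha|\le n/2$. It has
$k=1$ for $|\alpha|<n/2$, but $k=n/2$ for $|\alpha|=n/2$. The remedy is to avoid
the endpoints.

\begin{lemma}\label{lem:central}
Let $h(G)=\bw(G)$. The optimal completions with $\lambda(B)=0$ form a segment,
possibly a single point. Its midpoint $B_0$ satisfies $W(B_0)\subseteq W(B)$ for
every optimal completion $B$.
\end{lemma}

\begin{proof}
The set in question is described by $\lambda(B)\le0$ and $\tsum(B)=4h(G)$, so it
is convex. It is compact by Section~\ref{sec:proofs}. Let $y$ be an optimum
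bisection vector. By (ii), each member $B$ satisfies $PBy=0$, that is,
$By\in\R\one$. Two members therefore differ by a multiple of $\diag(y)$, and the
set is a segment.

If $B$ lies on the segment, so does $2B_0-B$. For $x\in W(B_0)$, the numbers
$x^TBx$ and $x^T(2B_0-B)x$ are nonpositive and sum to zero. Hence $x\in W(B)$.
Every other optimal completion is a shift of such a $B$ by a multiple of $I$.
\end{proof}

We call $B_0$ the \emph{central} completion. It can be found without knowing $y$:
minimize and maximize $B_{11}$ over the convex set above, and average the two
solutions. These are two further convex programs in $n$ variables.

\section{Robustness in Adversarial Models}\label{sec:adv}

Fix a bisection vector $y$, and let $e_1,\dots,e_n$ be the standard basis. For a
set $F$ of vertex pairs define
\begin{equation}\label{eq:N}
  N(F)=\sum_{\{i,j\}\in F}(y_ie_i-y_je_j)(y_ie_i-y_je_j)^T .
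\end{equation}
This matrix is positive semidefinite and satisfies $N(F)y=0$. Off the diagonal,
its $(i,j)$ entry is $-y_iy_j$ if $\{i,j\}\in F$, and $0$ otherwise.

\begin{theorem}\label{thm:robust}
Let $h(G)=\bw(G)$, and let $y$ be an optimum bisection vector. Let $G'$ arise from
$G$ by inserting any edges inside the halves of $y$ and deleting $r$ edges between
them. Then
\[
  h(G')=\bw(G')=\cw_{G'}(y)=\bw(G)-r .
\]
Moreover, for every optimal completion $B$ of $G$ there is an optimal completion
$B'$ of $G'$ with $W(B')\subseteq W(B)$.
\end{theorem}

\begin{proof}
Let $F$ be the set of edited pairs, and put $B'=B-N(F)$. This adds $y_iy_j$ to the
entry of each edited pair, so $B'$ is a completion of $G'$. For all $x\in S$,
\[
  x^TB'x\ \le\ x^TBx\ \le\ \lambda(B)\|x\|^2 .
\]
Both inequalities are equalities at $x=y$, by $N(F)y=0$ and (ii). Thus
$\lambda(B')=\lambda(B)$ and $y\in W(B')\subseteq W(B)$. Now apply (i) to $G'$.
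\end{proof}

\begin{theorem}\label{thm:transfer}
If Algorithm~\ref{alg} succeeds on $G$, then it succeeds on every graph $G'$ that a
monotone adversary can make from $G$. In particular, if it succeeds w.h.p.\ on
$\cG_n$, then it succeeds w.h.p.\ on $\cA(\cG_n)$. If it uses the central
completion of $G'$, then $k\le\dim W(B)$ for every optimal completion $B$ of $G$.
\end{theorem}

\begin{proof}
Success is equivalent to $h=\bw$, which Theorem~\ref{thm:robust} preserves. By
Lemma~\ref{lem:central}, the central completion $B_0'$ of $G'$ has
$W(B_0')\subseteq W(B')\subseteq W(B)$.
\end{proof}

This proves (A). Together with Theorem~\ref{thm:planted} it answers the first
question of Feige and Kilian, with an explicit constant.

\begin{corollary}
Assume \eqref{eq:gap} with $c=6$. With probability at least $1-2n^{-1/8}$,
Algorithm~\ref{alg} finds and certifies the hidden bisection in the semirandom
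model $\cA(\cG_n(p,q))$. With the central completion it has $k=1$, so splitting
one eigenvector at its median suffices.
\end{corollary}

The other applications in \cite{SL} follow in the same way.
Theorem~\ref{thm:transfer} covers random regular graphs of prescribed bisection
width, for all parameters for which Boppana's bound is tight w.h.p. For the
hypercube on $n=2^m$ vertices, $W(A)$ is spanned by the $m$ coordinate
bisections, so the bound is tight by (i). On every monotone modification of the
hypercube, the algorithm with the central completion therefore succeeds after at
most $n$ trials.

\section{Equivalence with the SDPs of Feige and Kilian}\label{sec:sdp}

Write $X\bullet Y=\sum_{i,j}X_{ij}Y_{ij}$, and let
\[
  \cY=\{Y\succeq0:\ J\bullet Y=0,\ Y_{ii}=1\text{ for all }i\}.
\]
This set is compact, and it contains $yy^T$ for every bisection vector $y$. The
primal and the dual program of \cite{FK} have the values
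\begin{align*}
  h_p(G)&=\min_{Y\in\cY}\sum_{\{i,j\}\in E}\frac{1-Y_{ij}}2
         =\min_{Y\in\cY}\frac{2|E|-A\bullet Y}{4},\\
  h_d(G)&=\sup\Bigl\{\frac{2|E|+\sum_id_i}{4}:\
          d\in\R^n,\ t\in\R,\ A+\diag(d)+tJ\preceq0\Bigr\}.
\end{align*}

\begin{theorem}\label{thm:sdp}
Every graph $G$ satisfies $h(G)=h_p(G)=h_d(G)$.
\end{theorem}

\begin{proof}
\emph{First, $h_d\le h$.} If $B=A+\diag(d)$ and $B+tJ\preceq0$, then
$\lambda(B)\le0$. Hence $4g(B)\ge\tsum(B)=2|E|+\sum_id_i$.

\emph{Second, $h\le h_p$.} Write $Y\in\cY$ as $\sum_\ell x_\ell x_\ell^T$. The
constraints give $\sum_\ell(\one^Tx_\ell)^2=0$ and $\sum_\ell\|x_\ell\|^2=n$. So all
$x_\ell$ lie in $S$, and every completion $B$ has $B\bullet Y\le n\lambda(B)$.
Hence $4g(B)\le\tsum(B)-B\bullet Y=2|E|-A\bullet Y$.

\emph{Third, $h_p\le h_d$.} Let $a>\max_{Y\in\cY}A\bullet Y$. The convex cone
\[
  \{(A\bullet Y,\ J\bullet Y,\ Y_{11},\dots,Y_{nn}):\ Y\succeq0\}
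\]
is closed, because the diagonal of a positive semidefinite matrix bounds all its
entries. It does not contain the point $(a,0,1,\dots,1)$. Separating the point from
the cone gives $s,t\in\R$ and $d\in\R^n$ with
\[
  \bigl(sA+tJ+\diag(d)\bigr)\bullet Y\ \le\ 0\ <\ sa+\sum_id_i
  \qquad\text{for all }Y\succeq0 .
\]
Any $Y\in\cY$ yields $s(a-A\bullet Y)>0$, so $s>0$, and we may scale to $s=1$. The
left inequality, applied to $Y=xx^T$, now says that $(d,t)$ is feasible for $h_d$.
The right one gives $4h_d>2|E|-a$. Let $a$ decrease to
$\max_{Y\in\cY}A\bullet Y$.
\end{proof}

This proves (B). As observed in \cite{SL}, guarantees for the SDP now pass to
Boppana's algorithm. Let $p=\alpha\ln n/n$ and $q=\beta\ln n/n$, with constants
$\alpha>\beta$ and $(\sqrt\alpha-\sqrt\beta)^2>2$. Hajek, Wu and Xu
\cite[Thm.~2]{HWX} show that w.h.p.\ the hidden bisection $y$ gives the unique
optimum $yy^T$ of the primal program. Then $h(G)=\cw_G(y)$, and $\pm y$ are the
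only optimum bisection vectors, so Algorithm~\ref{alg} returns them.

\section{Discussion and Open Problems}

The proofs of Theorems~\ref{thm:robust} and~\ref{thm:sdp} are independent of each
other, and neither involves probability. The only outside result on random
matrices that our proofs use is the matrix Chernoff inequality, which enters in
Theorem~\ref{thm:planted}.

The paper \cite{SL} also contains negative results, according to which the bound is
not tight in a subcritical range of the planted model. They are separate from (A)
and (B), and we have not reproved them. The argument given there depends on a
structure theorem for the optimum bisections of subcritical random graphs. It would
be interesting to derive the failure of the algorithm from Lemma~\ref{lem:top}
without such a theorem.

\begin{thebibliography}{99}
\bibitem{ABH} E.~Abbe, A.~S. Bandeira, and G.~Hall. Exact recovery in the
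stochastic block model. \emph{IEEE Trans. Inform. Theory}, 62(1):471--487, 2016.
\bibitem{Ali} F.~Alizadeh. Interior point methods in semidefinite programming with
applications to combinatorial optimization. \emph{SIAM J. Optim.}, 5(1):13--51,
1995.
\bibitem{BJK} A.~Bhaskara, A.~V. Jha, M.~Kapralov, N.~S. Manoj, D.~Mazzali, and
W.~Wrzos-Kaminska. On the robustness of spectral algorithms for semirandom
stochastic block models. arXiv:2412.14315, 2024.
\bibitem{BS} A.~Blum and J.~Spencer. Coloring random and semi-random $k$-colorable
graphs. \emph{J. Algorithms}, 19(2):204--234, 1995.
\bibitem{Bop} R.~B. Boppana. Eigenvalues and graph bisection: An average-case
analysis. In \emph{Proc. 28th FOCS}, pages 280--285, 1987.
\bibitem{FK} U.~Feige and J.~Kilian. Heuristics for semirandom graph problems.
\emph{J. Comput. System Sci.}, 63(4):639--671, 2001.
\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified
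NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.
\bibitem{HWX} B.~Hajek, Y.~Wu, and J.~Xu. Achieving exact cluster recovery
threshold via semidefinite programming. \emph{IEEE Trans. Inform. Theory},
62(5):2788--2797, 2016.
\bibitem{LS} S.~Ling and T.~Strohmer. Certifying global optimality of graph cuts
via semidefinite relaxation: A performance guarantee for spectral clustering.
arXiv:1806.11429, 2018.
\bibitem{PR} S.~Poljak and F.~Rendl. Nonpolyhedral relaxations of graph-bisection
problems. \emph{SIAM J. Optim.}, 5(3):467--487, 1995.
\bibitem{SL} M.~R. Schuster and M.~Li\'skiewicz. New abilities and limitations of
spectral graph bisection. In \emph{Proc. ESA 2017}, LIPIcs, article 66.
Statement numbers refer to arXiv:1701.01337.
\bibitem{Tro} J.~A. Tropp. User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12(4):389--434, 2012.
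\end{thebibliography}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof that the Maximum Defining $h(G)$ is Attained}

By shift invariance it suffices to consider the completions $B=A+\diag(d)$ with
$\lambda(B)=0$ and $g(B)\ge g(A)$. They form a nonempty closed set. Testing with
$x=e_i-e_j$ gives $d_i+d_j\le2$ for all $i\ne j$, while $g(B)\ge g(A)$ bounds
$\sum_id_i$ from below. Splitting $V$ into pairs, one of which is $\{i,j\}$, we see
that $d_i+d_j$ is bounded from below as well. For distinct $i,j,\ell$ we have
$2d_i=(d_i+d_j)+(d_i+d_\ell)-(d_j+d_\ell)$, so $d$ is bounded. The set is therefore
compact. The continuous function $g$ attains its maximum on it, and the maximizers
form a compact subset.\qed

\subsection*{Proof of Theorem~\ref{thm:planted}}

We use the matrix Chernoff inequality \cite[Thm.~1.1]{Tro}. Let $X$ be a sum of
independent random symmetric $m\times m$ matrices with eigenvalues in $[0,R]$, and
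let $\mathbb{E}X=\mu I$ with $\mu>0$. Then $\Pr[\lambda_{\min}(X)\le t]$ for
$0<t\le\mu$, and $\Pr[\lambda_{\max}(X)\ge t]$ for $t\ge\mu$, are at most
\[
  m\exp\Bigl(-\frac{t\ln(t/\mu)-t+\mu}{R}\Bigr)
  \ \le\ m\exp\Bigl(-\frac{(t-\mu)^2}{2R\max\{t,\mu\}}\Bigr).
\]
The second bound is Taylor's formula at $t=\mu$, since the numerator on the left
has second derivative $1/t$.

Condition on $y$, and split $E$ into the set $E_{\rm in}$ of edges inside the halves
and the set $E_{\rm cut}$ of edges between them. By \eqref{eq:N},
\[
  B=N(E_{\rm cut})-N(E_{\rm in})
\]
is a completion of $G$ with $By=0$. It suffices to show that $B$ is negative
definite on $U=\{\one,y\}^\perp$, because $S=\R y\oplus U$.

A vector $x\in U$ sums to zero on each half. Hence, summing over unordered pairs,
\[
  \sum_{y_i=y_j}(x_i-x_j)^2=\sum_{y_i\ne y_j}(x_i+x_j)^2=\frac n2\|x\|^2 .
\]
So the compressions of $N(E_{\rm in})$ and $N(E_{\rm cut})$ to $U$ have expectations
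$\frac{np}2I$ and $\frac{nq}2I$. Each is a sum of independent matrices with
eigenvalues in $[0,2]$. Apply the inequality to both, with $R=2$ and $t=n(p+q)/4$.
In both cases $|t-\mu|=n(p-q)/4$ and $\max\{t,\mu\}\le np/2$. Thus, except with
probability at most $2n\exp(-n(p-q)^2/(32p))$, every nonzero $x\in U$ satisfies
\[
  x^TN(E_{\rm cut})x\ <\ t\|x\|^2\ <\ x^TN(E_{\rm in})x .
\]
Then $B$ is negative definite on $U$, and $W(B)=\R y$.\qed

\end{document}
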